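\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[A computer-free disproof of Teschner's conjecture]{A Computer-Free Disproof of Teschner's Bondage-Number Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The bondage number $b(G)$ measures how many edges must be removed from a
graph $G$ before its domination number $\gamma(G)$ grows. Yavari recently
refuted Teschner's conjecture $b(G)\le\frac32\Delta(G)$ with a connected
cubic bipartite graph satisfying $\gamma(G)=6$ and $b(G)=5$. The bound
$b(G)\ge5$ was obtained by a computer test of $17{,}550$ edge sets against
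$297$ dominating sets. We give a short proof by hand. The graph is the union
of two spanning subdivisions of the triangular prism, which an automorphism
interchanges. Using this structure, the lower bound follows from one
observation about the ten-cycle and twelve explicit dominating sets.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs. A set $D$ of vertices
\emph{dominates} a graph $G$ if each vertex lies in $D$ or is adjacent to a
member of $D$, and the \emph{domination number} $\gamma(G)$ is the size of a
smallest such set. When $G$ has an edge, its \emph{bondage number} $b(G)$ is
the size of a smallest edge set $F$ with $\gamma(G-F)>\gamma(G)$. This
parameter was named and studied by Fink, Jacobson, Kinch, and
Roberts~\cite{Fink}.

The following conjecture compares $b(G)$ with the maximum degree $\Delta(G)$.
It was known to hold when $\gamma(G)\le3$~\cite{Teschner}, and Gagarin and
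Zverovich~\cite{GZ} obtained further cases from embeddings in surfaces.

\begin{conjecture}[Teschner~\cite{Teschner}]\label{conj}
If $G$ has an edge, then $b(G)\le\frac32\Delta(G)$.
\end{conjecture}

Yavari~\cite{Yavari} found a counterexample on eighteen vertices.
Srivastava~\cite{Srivastava} showed that the truncated octahedral graph,
which is cubic and has domination number eight, also has bondage number five.
Both papers establish the essential inequality $b(G)\ge5$ by running through
all four-edge sets on a computer, and we know of no earlier proof by hand for
either graph. We give such a proof of Yavari's theorem.

\begin{theorem}[Yavari~\cite{Yavari}]\label{thm:main}
Some connected cubic bipartite graph $G$ has
\[
  \gamma(G)=6\qquad\text{and}\qquad b(G)=5.
\]
In particular $b(G)>\frac92=\frac32\Delta(G)$, and Conjecture~\ref{conj}
fails.
\end{theorem}

The graph is Yavari's, and so is the counting argument for $\gamma(G)\ge6$,
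which we shorten by symmetry. The bound $b(G)\le5$ is an instance of a
classical inequality~\cite{Bauer,Fink}. The new part is the proof that
$b(G)\ge5$. We find two perfect copies of a subdivided prism in $G$, each
spanning, and show that a harmful set of four edges has at most one edge
outside either copy. In the main case it therefore meets each copy in exactly
three edges. The prism has enough symmetry to make these triples easy to
describe, and comparing the two descriptions finishes that case.

\section{Preliminaries}

We write $N(v)$ for the set of neighbors of $v$. A set that dominates a
spanning subgraph also dominates the whole graph, so removing edges cannot
lower the domination number.

Several dominating sets will be displayed together with the edges they use.
The symbol $v[w_1\cdots w_r]$ denotes the star with center $v$ and leaves
$w_1,\dots,w_r$, and a bare $v$ denotes a star without leaves. If the vertices
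of a graph $H$ are partitioned into six stars of $H$, none of which uses an
edge of $F$, then the centers dominate $H-F$, and so $\gamma(H-F)\le6$.

We also need a special case of the determination of the bondage numbers of
cycles in~\cite{Fink}.

\begin{lemma}\label{lem:cycle}
A ten-cycle with at most two edges removed is dominated by four vertices.
\end{lemma}

\begin{proof}
We may assume that two edges are removed. This leaves paths on $m$ and $10-m$
vertices, which are dominated by
$\lceil m/3\rceil+\lceil(10-m)/3\rceil\le14/3<5$ vertices.
\end{proof}

\section{The graph and its domination number}

All subscripts on vertices are taken modulo $3$. Let $\Pi$ be the graph on the
eighteen vertices $a_i,b_i,c_i,d_i,p_i,q_i$ that consists of
\begin{itemize}
\item the \emph{inner hexagon}, with edges $a_ip_j$ for $i\ne j$;
\item the \emph{outer hexagon}, with edges $d_iq_j$ for $i\ne j$;
\item the three paths $a_ib_ic_id_i$, called \emph{rungs}.
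\end{itemize}
It is a subdivided triangular prism; see Figure~\ref{fig:prism}. Define two
matchings of size six by
\[
  M=\{a_ib_i,\ c_id_i: i=0,1,2\},\qquad
  M'=\{c_ip_i,\ b_iq_{i-1}: i=0,1,2\}.
\]
Thus $M$ consists of the end edges of the rungs. Let $G$ be obtained from
$\Pi$ by adding the edges of $M'$. This is the graph of~\cite{Yavari}, where
the triples $a,b,c,d,p,q$ carry the labels
\[
 (0,9,17),\ (6,3,12),\ (7,4,15),\ (8,2,11),\ (14,16,10),\ (5,1,13).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=0pt,
  minimum size=5mm,font=\scriptsize}]
\foreach \i in {0,1,2}{
  \node (a\i) at ({90+120*\i}:0.9) {$a_{\i}$};
  \node (b\i) at ({90+120*\i}:1.6) {$b_{\i}$};
  \node (c\i) at ({90+120*\i}:2.3) {$c_{\i}$};
  \node (d\i) at ({90+120*\i}:3.0) {$d_{\i}$};
  \node (p\i) at ({270+120*\i}:0.9) {$p_{\i}$};
  \node (q\i) at ({270+120*\i}:3.0) {$q_{\i}$};
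  \draw[very thick] (a\i)--(b\i);
  \draw (b\i)--(c\i);
  \draw[very thick] (c\i)--(d\i);
}
\draw (a0)--(p2)--(a1)--(p0)--(a2)--(p1)--(a0);
\draw (d0)--(q2)--(d1)--(q0)--(d2)--(q1)--(d0);
\end{tikzpicture}
\caption{The graph $\Pi$, with $M$ in bold. To obtain $G$, join $c_i$ to
$p_i$ and $b_i$ to $q_{i-1}$.}
\label{fig:prism}
\end{figure}

\begin{proposition}\label{prop:structure}
The graph $G$ is connected and cubic, and it is bipartite with parts
\[
  X=\{a_i,c_i,q_i:i=0,1,2\},\qquad Y=\{b_i,d_i,p_i:i=0,1,2\}.
\]
The rotation $i\mapsto i+1$ of the subscripts and the involution
\[
  \sigma\colon\quad a_i\leftrightarrow p_{-i},\qquad
  b_i\leftrightarrow c_{-i},\qquad d_i\leftrightarrow q_{-1-i}
\]
are automorphisms of $G$. The map $\sigma$ preserves each hexagon,
interchanges $X$ and $Y$, and interchanges $M$ and $M'$.
\end{proposition}

\begin{proof}
The graph $\Pi$ is connected, and $M'$ pairs up its twelve vertices of degree
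two. Each edge joins $X$ to $Y$, and the definition of $G$ is invariant under
rotation. Finally, $\sigma$ preserves the two hexagons and the set of edges
$b_ic_i$, and it sends $a_ib_i$ to $p_{-i}c_{-i}$ and $c_id_i$ to
$b_{-i}q_{-i-1}$.
\end{proof}

In particular, $G$ is the union of the two subdivided prisms $\Pi=G-M'$ and
$\sigma(\Pi)=G-M$.

\begin{proposition}\label{prop:gamma}
We have $\gamma(G)=6$.
\end{proposition}

\begin{proof}
The six vertices $a_i,d_i$ dominate $G$. If $\gamma(G)<6$, then some set $D$
of exactly five vertices dominates $G$. Applying $\sigma$ if necessary, assume
that $k=|D\cap X|\le2$. The $4+k$ vertices of $Y\setminus D$ all have
neighbors in $D\cap X$, so $4+k\le3k$. Hence $D\cap X=\{z,z'\}$, and
$Y\setminus D$ is the disjoint union of $N(z)$ and $N(z')$. The neighborhoods
of the vertices of $X$ are
\begin{gather*}
  N(a_i)=\{b_i,p_{i+1},p_{i+2}\},\qquad N(c_i)=\{b_i,d_i,p_i\},\\
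  N(q_i)=\{b_{i+1},d_{i+1},d_{i+2}\}.
\end{gather*}
Up to rotation, the pairs with disjoint neighborhoods are therefore
\[
  \{c_0,c_1\},\qquad\{c_0,q_0\},\qquad\{a_0,q_0\},\qquad\{a_2,q_0\}.
\]
For the first two pairs $N(q_2)\subseteq Y\setminus D$, and for the last two
$N(c_1)\subseteq Y\setminus D$. So $q_2$ or $c_1$ is undominated, a
contradiction.
\end{proof}

\section{The bondage number}

The upper bound is the standard argument of~\cite{Bauer,Fink}.

\begin{proposition}\label{prop:upper}
We have $b(G)\le5$.
\end{proposition}

\begin{proof}
Let $F$ be the set of the five edges incident with $a_0$ or $b_0$. Every
dominating set of $G-F$ contains both vertices, and it still dominates $G$
after $b_0$ is discarded. Hence $\gamma(G-F)\ge\gamma(G)+1$.
\end{proof}

For $H\in\{G,\Pi\}$, call $F\subseteq E(H)$ \emph{bad for $H$} if
$\gamma(H-F)>6$. If $F$ is bad for $G$, then so is its image under any
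automorphism of $G$, and $F\setminus M'$ is bad for $\Pi$. We first study
$\Pi$ alone. Its automorphisms include all permutations of the subscripts and
the \emph{flip} $a_i\leftrightarrow d_i$, $b_i\leftrightarrow c_i$,
$p_i\leftrightarrow q_i$.

For $\{i,j,k\}=\{0,1,2\}$, let $E_i$ be the set of the six edges incident
with $a_i$ or $d_i$. Let $Z_i$ be the edge set of the ten-cycle
\[
  p_i\,a_j\,b_j\,c_j\,d_j\,q_i\,d_k\,c_k\,b_k\,a_k\,p_i,
\]
and put
\[
  L_i=\{a_jp_k,\ a_kp_j,\ b_ic_i,\ d_jq_k,\ d_kq_j\}.
\]
The sets $E_0,E_1,E_2$ are pairwise disjoint, and $L_0,L_1,L_2$ partition
$E(\Pi)\setminus M$.

\begin{lemma}\label{lem:test}
Let $F$ be bad for $\Pi$.
\begin{enumerate}
\item[(i)] For each $i$, either $F\cap E_i\ne\varnothing$ or
$|F\cap Z_i|\ge3$. In particular, $|F|\ge3$.
\item[(ii)] Suppose that $F=F_0\cup\{f\}$, where $f\notin M$, and where
$F_0\cap E_i=\varnothing$ and $|F_0\cap Z_i|\le2$ for $i=1,2$. Then
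$f\in L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices $a_i$ and $d_i$ use the edges of $E_i$ to dominate the eight
vertices outside the cycle $Z_i$. So the alternative in (i) follows from
Lemma~\ref{lem:cycle}. Either it gives three edges on one cycle, or it gives
an edge in each of $E_0,E_1,E_2$.

In (ii), part (i) forces $f\in E_i\cup Z_i$ for both $i=1$ and $i=2$. Now
$a_jp_k$ and $d_jq_k$ lie in $E_i\cup Z_i$ exactly when $i\in\{j,k\}$, while
$b_jc_j$ does so exactly when $i\ne j$. Hence $f\in L_0$.
\end{proof}

By \emph{adjacent hexagon edges} we mean two edges of the inner hexagon, or
two edges of the outer hexagon, with a common end.

\begin{lemma}\label{lem:triple}
Let $\{e,f,g\}$ be bad for $\Pi$, where $e\in M$ lies on the rung
$a_ib_ic_id_i$, and where $f,g\notin M$ are not adjacent hexagon edges. Then
$f,g\in L_i$, and exactly one of $f,g$ lies on the hexagon that contains an
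end of $e$.
\end{lemma}

\begin{proof}
By the symmetries of $\Pi$, we may take $e=a_0b_0$. We must show that one of
$f,g$ lies in $\{a_1p_2,a_2p_1\}$ and the other lies in
$\{b_0c_0,d_1q_2,d_2q_1\}$.

Consider $D=\{a_0,a_1,a_2,c_0,d_1,d_2\}$. The vertices $b_1,b_2,c_1,c_2,d_0$
are joined to $D$ by edges of $M\setminus\{e\}$. Each of $p_0,p_1,p_2,q_0$ is
joined to $D$ by two adjacent hexagon edges. The vertex left undominated by
the deletion is thus $b_0$, $q_2$, or $q_1$, so one of $f,g$ is $b_0c_0$,
$d_1q_2$, or $d_2q_1$.

Suppose that one of them is $d_1q_2$ or $d_2q_1$. By symmetry, let
$f=d_1q_2$. Since $e,f\notin E_2$, Lemma~\ref{lem:test}(i) gives
$g\in E_2\cup Z_2$. Moreover, the partition
\[
  b_0,\quad a_1[b_1p_0p_2],\quad d_1[c_1q_0],\quad d_0[c_0q_1q_2],\quad
  p_1[a_0a_2],\quad c_2[b_2d_2]
\]
avoids $e$ and $f$, so it uses $g$. Its only edges in
$(E_2\cup Z_2)\setminus M$ are $a_1p_2$, $a_2p_1$, and $d_0q_2$. The last is
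adjacent to $f$, so $g\in\{a_1p_2,a_2p_1\}$.

Otherwise we may take $f=b_0c_0$. Lemma~\ref{lem:test}(ii), with
$F_0=\{e,f\}$, gives $g\in L_0$, and again $g\in\{a_1p_2,a_2p_1\}$.
\end{proof}

We can now play the two prisms against each other.

\begin{proposition}\label{prop:four}
No set of four edges is bad for $G$.
\end{proposition}

\begin{proof}
Suppose that $F$ is such a set. Both $F\setminus M'$ and
$\sigma(F)\setminus M'$ are bad for $\Pi$, so Lemma~\ref{lem:test}(i) gives
\begin{equation}\label{eq:one}
  |F\cap M'|\le1\qquad\text{and}\qquad|F\cap M|\le1.
\end{equation}

\smallskip\noindent
\emph{Case 1: $F$ contains no two adjacent hexagon edges.}
The set of all $a_i$ and $d_i$ dominates every $p_j$ and $q_j$ in $G-F$, and
it is joined to every $b_j$ and $c_j$ by an edge of $M$. So $F$ meets $M$. The
same argument applies to $\sigma(F)$, so $F$ meets $M'$. By \eqref{eq:one},
\[
  F=\{e,e',f,g\},\qquad e\in M,\quad e'\in M',\quad f,g\notin M\cup M'.
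\]
Lemma~\ref{lem:triple} applies to $\{e,f,g\}$ and to
$\{\sigma(e'),\sigma(f),\sigma(g)\}$. After a rotation of $F$ we have
$f,g\in L_0$, and $\sigma(f),\sigma(g)\in L_i$ for some $i$.

The map $\sigma$ fixes each edge of
\[
  K=\{a_1p_2,\ a_2p_1,\ b_0c_0\}\subseteq L_0,
\]
and it sends the other two edges of $L_0$, namely $d_1q_2$ and $d_2q_1$, to
the edges $d_0q_1$ and $d_1q_0$ outside $L_0$. By Lemma~\ref{lem:triple}, $f$
and $g$ do not both lie on the outer hexagon, so one of them is in $K$. This
forces $i=0$, and hence $f,g\in K$. As neither edge lies on the outer hexagon,
the lemma also gives $e=\sigma(e')=a_0b_0$. Thus
$F\subseteq K\cup\{a_0b_0,c_0p_0\}$. But these five edges are all avoided by
the partition
\[
  a_0[p_1p_2],\quad p_0[a_1a_2],\quad q_2[b_0d_1],\quad d_0[c_0q_1],\quad
  b_1[c_1q_0],\quad c_2[b_2d_2],
\]
a contradiction.

\smallskip\noindent
\emph{Case 2: $F$ contains both hexagon edges at some vertex $v$.}
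Using $\sigma$ and rotations, assume that $v\in\{a_0,d_0\}$. These two edges
avoid $E_1\cup E_2$, and each of $Z_1,Z_2$ contains just one of them. If $F$
met $M'$, then Lemma~\ref{lem:test}(i) would put the fourth edge of $F$ in
both $E_1$ and $E_2$. Hence $F\cap M'=\varnothing$, and $F$ is bad for $\Pi$.
The six vertices $b_i,c_i$ dominate $G$ through the edges of $M\cup M'$, so
$F$ meets $M$. By \eqref{eq:one}, the remaining two edges of $F$ are an edge
$e\in M$ and an edge $f\notin M\cup M'$. Taking $F_0=F\setminus\{f\}$ in
Lemma~\ref{lem:test}(ii) shows that
\begin{equation}\label{eq:star}
  f\in L_0\quad\text{whenever $e$ is incident with $v$.}
\end{equation}

If $v=a_0$, let $D=\{b_0,p_0,p_1,p_2,q_0,q_1\}$. The vertices
$b_1,b_2,c_0,c_1,c_2,q_2$ are joined to $D$ by edges of $M'$. Each of
$a_1,a_2,d_2$ is joined to $D$ by two hexagon edges, of which only $f$ can be
in $F$. The vertex left undominated is thus $a_0$, $d_0$, or $d_1$. With
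\eqref{eq:star}, this gives
\[
  f\in\{d_0q_1,d_1q_0\},\qquad\text{or}\qquad
  e=a_0b_0\ \text{ and }\ f\in L_0.
\]

If $v=d_0$, let $D=\{c_0,p_1,p_2,q_0,q_1,q_2\}$. Now $b_0,b_1,b_2,c_1,c_2,p_0$
are joined to $D$ by edges of $M'$, and each of $a_0,d_1,d_2$ by two hexagon
edges, of which only $f$ can be in $F$. The vertex left undominated is $d_0$,
$a_1$, or $a_2$, so
\[
  f\in\{a_1p_2,a_2p_1\},\qquad\text{or}\qquad
  e=c_0d_0\ \text{ and }\ f\in L_0.
\]

Each of these possibilities falls under a row of Table~\ref{tab:stars}. The
partition in that row avoids $F$, a contradiction.
\end{proof}

\begin{table}[ht]
\caption{Partitions of $V(G)$ into six stars that avoid $e$, $f$, and the two
hexagon edges at $v$.}
\label{tab:stars}
\centering
\scriptsize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|l}
$v$ & $e$ in & $f$ in & Stars\\
\hline
$a_0$ & $M$ & $\{d_0q_1,d_1q_0\}$ &
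$a_0$, $p_0[a_1a_2c_0]$, $q_2[b_0d_0d_1]$, $c_1[b_1p_1]$, $c_2[b_2p_2]$, $d_2[q_0q_1]$\\
$a_0$ & $\{a_0b_0\}$ & $L_0\setminus\{d_2q_1\}$ &
$a_0$, $p_0[a_1a_2c_0]$, $q_2[b_0d_0]$, $c_1[b_1d_1p_1]$, $c_2[b_2p_2]$, $d_2[q_0q_1]$\\
$a_0$ & $\{a_0b_0\}$ & $\{d_2q_1\}$ &
$a_0$, $a_2[b_2p_0p_1]$, $q_2[b_0d_1]$, $b_1[a_1c_1q_0]$, $c_2[d_2p_2]$, $d_0[c_0q_1]$\\
\hline
$d_0$ & $M\setminus\{a_0b_0,c_1d_1\}$ & $L_0\setminus\{d_2q_1\}$ &
$d_0$, $p_0[a_1a_2c_0]$, $b_0[a_0q_2]$, $c_1[b_1d_1p_1]$, $c_2[b_2p_2]$, $d_2[q_0q_1]$\\
$d_0$ & $\{a_0b_0,c_1d_1\}$ & $\{a_1p_2,a_2p_1\}$ &
$d_2$, $a_0[p_1p_2]$, $c_0[b_0d_0p_0]$, $b_1[a_1c_1q_0]$, $b_2[a_2c_2q_1]$, $d_1[q_2]$\\
$d_0$ & $\{c_0d_0\}$ & $\{d_2q_1\}$ &
$d_0$, $p_0[a_1a_2c_0]$, $a_0[b_0p_1p_2]$, $d_1[c_1q_2]$, $b_2[c_2q_1]$, $q_0[b_1d_2]$
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:structure} and~\ref{prop:gamma}, the graph $G$ is
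connected, cubic, and bipartite, with $\gamma(G)=6$. Every superset of a bad
set is bad, so Proposition~\ref{prop:four} excludes bad sets of at most four
edges. Thus $b(G)\ge5$, and Proposition~\ref{prop:upper} gives equality.
\end{proof}

\end{document}
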